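\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\iten}{\backslash}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nod}{\mathrm{Nod}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\apode}{\mathsf{s}}
\newcommand{\rD}{\overline{\Delta}}
\newcommand{\SSym}{\mathfrak{S}\mathit{Sym}}
\newcommand{\YSym}{\mathcal{Y}\mathit{Sym}}
\newcommand{\HO}{\mathcal{H}_{O}}
\newcommand{\HHO}{\mathcal{H}_{HO}}
\newcommand{\HR}{\mathcal{H}_{R}}
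\newcommand{\calC}{\mathcal{C}}

\begin{document}

\title[Permutations and trees over the integers]{Hopf algebras of permutations and trees\\ over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguiar and Sottile proved that in characteristic $0$ the Grossman--Larson Hopf
algebra of heap-ordered trees is dual to the associated graded of the
Malvenuto--Reutenauer Hopf algebra. We prove this over every commutative ring.
Our isomorphism also respects the dendriform structure, and both it and its inverse
are given by closed formulas with integer coefficients. More generally, we
determine over any commutative ring which cocommutative graded Hopf structures on
a free algebra are tensor Hopf algebras. For rooted trees the hypothesis on the
characteristic cannot be removed: in characteristic $p$ their Grossman--Larson
algebra is not free, and its first relation has degree exactly $3p$.
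\end{abstract}

\maketitle

\section*{Introduction}

Grafting of trees gives rise to three cocommutative Hopf algebras, all due to
Grossman and Larson~\cite{GL89}: $\HR$ on rooted trees, $\HO$ on ordered trees,
and $\HHO$ on heap-ordered trees. Aguiar and Sottile~\cite{AS} related the last two
to the Loday--Ronco Hopf algebra $\YSym$ and the Malvenuto--Reutenauer Hopf algebra
$\SSym$, by means of isomorphisms
\[\gr(\YSym)^*\cong\HO\qquad\text{and}\qquad\gr(\SSym)^*\cong\HHO\,,\]
where $\gr$ refers to the coradical filtration. The left-hand sides are tensor
Hopf algebras. The first isomorphism is unitriangular with integer coefficients.
The second~\cite[Theorem 3.4]{AS} is built from the first Eulerian idempotent and
needs a field of characteristic $0$.

Later work has kept this hypothesis. Hivert, Novelli, and Thibon~\cite{HNT} used
the same idempotent to identify $\HHO$ with a Hopf algebra defined by the cycles of
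permutations; see also~\cite{GL09}. It is now known that in characteristic $0$ every
graded connected cocommutative Hopf algebra that is free as an algebra is a tensor
Hopf algebra~\cite{ABT}, and so is determined by its dimensions~\cite{AT,AGGSZ}.
This includes $\HR$, whose freeness is a theorem of Foissy~\cite{Fo}. In
characteristic $p$ the dimensions no longer suffice. Over a perfect field,
Kuhn~\cite{Ku} classified those Hopf algebras of this kind that satisfy a splitting
condition on the Verschiebung.

We show that $\gr(\SSym)^*\cong\HHO$ over the integers, and thus over every
commutative ring (Theorem~\ref{T:main}). We give closed formulas in both
directions. The isomorphism carries the dendriform structure of $\SSym$ to a natural
splitting of the coproduct of trees, and this property determines it once it is
fixed modulo products. In these respects it says more than the isomorphism
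of~\cite{AS} even over $\QQ$.

We also settle how far results of this type extend. Theorem~\ref{T:criterion} gives
a necessary and sufficient condition, over any commutative ring, for a free
cocommutative Hopf algebra to be a tensor Hopf algebra, and Corollary~\ref{C:range}
lists exactly the rings and the degrees of generators for which the condition is
automatic. Theorem~\ref{T:rooted} shows that Foissy's theorem fails in every positive
characteristic and locates the first failure. For the three Grossman--Larson
algebras the outcome is as follows.

\smallskip
\begin{center}
\begin{tabular}{c|c|c}
\bf Trees & \bf Tensor Hopf algebra over & \bf Reference\\
\hline\hline
ordered & every commutative ring & the proof in \cite{AS}\\
\hline
heap-ordered & every commutative ring & Theorem~\ref{T:main}\\
\hline
rooted & exactly the $\QQ$-algebras & Corollary~\ref{C:rooted}\\
\hline\hline
\end{tabular}
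\end{center}
\medskip

Our replacement for the Eulerian idempotent comes from keeping the half of the
coproduct of $\HHO$ in which the node labeled $1$ goes to the right. This makes
$\HHO$ a Zinbiel-associative bialgebra in the sense of Burgunder~\cite{Bu}. The
structure theorem for these is known over a field, and we give a short proof valid
over a ring in Section~\ref{S:free}. The resulting primitive elements have the same
form as those found by Lauve and Mastnak~\cite{LM} for symmetric functions in
noncommuting variables.

\section{Free algebras and tensor Hopf algebras}\label{S:free}

Throughout, $\kk$ is a non-zero commutative ring. A Hopf algebra is always graded
and connected: $H=\bigoplus_{n\geq0}H_n$ with $H_0=\kk$. Morphisms preserve degrees,
and the flip $\tau(a\otimes b)=b\otimes a$ carries no sign. We write $H_+$ for the
part of positive degree, $\apode$ for the antipode, and
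$\rD(y)=\Delta(y)-y\otimes1-1\otimes y$ for $y\in H_+$. The \emph{tensor Hopf algebra}
$T(W)$ of a positively graded module $W$ is its tensor algebra, with the elements of
$W$ primitive.

\medskip
\emph{Half-coproducts.} We begin with a structure that produces primitive generators
explicitly.

\begin{defi}\label{D:half}
A \emph{half-coproduct} on a Hopf algebra $H$ is a degree-preserving linear map
$\delta:H_+\to H\otimes H_+$ such that, for $x\in H$ and $y\in H_+$,
\begin{itemize}
\item[(i)] $\Delta(y)=\delta(y)+\tau\delta(y)$;
\item[(ii)] $(\Delta\otimes\id)\delta(y)=(\id\otimes\delta)\delta(y)$;
\item[(iii)] $\delta(xy)=\Delta(x)\delta(y)$.
\end{itemize}
\end{defi}

For instance, $T(W)$ has the \emph{standard} half-coproduct
$\delta(xw)=\Delta(x)(1\otimes w)$, where $x\in T(W)$ and $w\in W$. In general, write
$\delta(y)=\sum y_{-1}\otimes y_0$, extend this notation to iterates using (ii), and set
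\[D(y):=\sum\apode(y_{-1})\,y_0\,,\qquad W(H):=\{y\in H_+\mid\delta(y)=1\otimes y\}\,.\]

Over a field, the next statement or its dual goes back to Chapoton~\cite{Ch02} and
Ronco~\cite{Ro}; see~\cite[Appendix]{Bu} and~\cite{FP}. The proof below is Larson and
Sweedler's proof of the fundamental theorem of Hopf modules~\cite{LS}.

\begin{prop}\label{P:half}
Let $H$ have a half-coproduct, and let $W=W(H)$. Then $D$ is a projection of $H_+$
onto $W$ with kernel $H_+^2$, and
\begin{equation}\label{E:recover}
y=\sum y_{-1}\,D(y_0)\qquad\text{for }y\in H_+\,.
\end{equation}
The inclusion of $W$ extends to an isomorphism of Hopf algebras $T(W)\to H$ that
preserves half-coproducts.
\end{prop}

\begin{proof}
By (i), the component of $\delta(y)$ in $H_0\otimes H_+$ is $1\otimes y$. Hence
$D(y)\equiv y$ modulo $H_+^2$. By (ii) and (iii),
\begin{align*}
\delta(D(y))&=\sum\apode(y_{-2})y_{-1}\otimes\apode(y_{-3})y_0=1\otimes D(y)\,,\\
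D(xy)&=\sum\apode(y_{-1})\apode(x_{(1)})x_{(2)}y_0=\epsilon(x)D(y)\,.
\end{align*}
As $D$ fixes $W$, it is a projection onto $W$ with kernel $H_+^2$. The right-hand side
of~\eqref{E:recover} is $\sum y_{-2}\apode(y_{-1})y_0=y$.

The map $H_+\to H\otimes W$, $y\mapsto\sum y_{-1}\otimes D(y_0)$, sends $xw$ to
$\sum x_{(1)}\otimes D(x_{(2)}w)=x\otimes w$. Together with~\eqref{E:recover}, this
shows that multiplication $H\otimes W\to H_+$ is bijective. By induction on the
degree, so is the algebra map $T(W)\to H$. It preserves coproducts because $W$
consists of primitive elements, by (i), and it preserves half-coproducts by (iii).
\end{proof}

For the standard half-coproduct we have $W(T(V))=V$, since $W(T(V))$ contains $V$
and meets $T(V)_+^2$ trivially.

\medskip
\emph{Symmetric cocycles.} We turn to arbitrary cocommutative coproducts on a free
algebra. For $d\geq2$, let $\nu(d)=p$ if $d$ is a power of a prime $p$, and $\nu(d)=1$
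otherwise. Set
\[C_d(u,v):=\frac{(u+v)^d-u^d-v^d}{\nu(d)}\in\ZZ[u,v]\,.\]
Lazard's lemma~\cite[Lemme 3]{La} states that a homogeneous polynomial
$c\in\kk[u,v]$ of degree $d$ satisfies
\begin{equation}\label{E:cocycle}
c(u,v)=c(v,u)\,,\qquad c(u,v)+c(u+v,w)=c(v,w)+c(u,v+w)
\end{equation}
if and only if $c=aC_d$ for some $a\in\kk$.

Let $Y$ be a linearly ordered set whose elements have positive degrees. For a Lyndon
word $\ell$ in $Y$, let $P_\ell\in T(\kk Y)$ be its standard bracketing, which is a
primitive element. The weakly decreasing products of the $P_\ell$ form a basis of
$T(\kk Y)$ over any $\kk$~\cite[Theorem 5.1]{Re}. We call it the Lyndon basis, and we
abbreviate $C_d(P_\ell\otimes1,1\otimes P_\ell)$ to $C_d[\ell]$.

\begin{lem}\label{L:cocycle}
Let $K=T(\kk Y)$. Suppose that $c\in K_+\otimes K_+$ has degree $n$, that $\tau c=c$,
and that $(\rD\otimes\id)c=(\id\otimes\rD)c$. Then
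\[c=\rD(b)+\sum_\ell a_\ell\,C_{n/\deg\ell}[\ell]\]
with $b\in K_n$ and $a_\ell\in\kk$. The sum is over finitely many Lyndon words $\ell$
for which $n/\deg\ell$ is a prime power greater than $1$.
\end{lem}

\begin{proof}
The Lyndon basis identifies $K$, as a coalgebra, with polynomials in commuting
primitive variables indexed by Lyndon words. Say $c$ involves $m$ of these variables.
Then $c$ is a polynomial $c(u,v)$ in $u=(u_1,\dots,u_m)$ and $v=(v_1,\dots,v_m)$ which
satisfies~\eqref{E:cocycle} and $c(u,0)=0$. Also, $\rD(b)=b(u+v)-b(u)-b(v)$.

Let $R=\kk[u,v]$. By~\eqref{E:cocycle}, the operation
\[(\alpha,\xi)+(\beta,\eta):=(\alpha+\beta+c(\xi,\eta),\ \xi+\eta)\]
on $R\times R^m$ is associative and commutative. Let $e_1,\dots,e_m$ be the standard
basis of $R^m$, and define $b\in K_n$ by $\sum_i(0,u_ie_i)=(b(u),u)$. Adding the $2m$
elements $(0,u_ie_i)$ and $(0,v_ie_i)$ in two different orders gives
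\[b(u)+b(v)+c(u,v)=b(u+v)+\sum_ic(u_ie_i,v_ie_i)\,.\]
If the $i$th variable corresponds to $\ell$, then $c(u_ie_i,v_ie_i)$ vanishes unless
$d=n/\deg\ell$ is an integer $\geq2$. In that case it is a multiple of
$C_d(u_i,v_i)$, by Lazard's lemma. When $\nu(d)=1$ we have $C_d[\ell]=\rD(P_\ell^d)$,
and the term can be absorbed into $b$.
\end{proof}

For a linear map $f:H\to\kk$, let $f^{*p}$ denote its $p$th convolution power.

\begin{thm}\label{T:criterion}
Let $H$ be a cocommutative Hopf algebra over $\kk$, freely generated as an algebra by
a set $X$ of homogeneous elements. The following are equivalent.
\begin{itemize}
\item[(a)] $H\cong T(\kk X)$ as Hopf algebras.
\item[(b)] $H$ is generated by primitive elements.
\item[(c)] For every prime $p$ and every linear map $f:H\to\kk$ with $f(1)=0$, the
values of $f^{*p}$ lie in $p\kk$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (a) implies (b). If $w_1,\dots,w_k$ are primitive, then
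\[f^{*p}(w_1\cdots w_k)=\sum f(w_{S_1})\cdots f(w_{S_p})\,,\]
where $w_S$ is the subproduct indexed by $S$ and the sum is over the ordered
partitions of $[k]=\{1,\dots,k\}$ into $p$ non-empty blocks. Reordering the blocks does
not change a term, so the sum lies in $p!\,\kk$. Thus (b) implies (c).

Assume (c). We make each $z\in X$ primitive by subtracting a polynomial in the
generators of lower degree. Such a triangular substitution yields another free
generating set, so this will prove (a). Suppose it has been done in degrees less than
$n$. The generators of those degrees then generate a tensor Hopf algebra $K$, with
$K_m=H_m$ for $m<n$. If $z\in X$ has degree $n$, Lemma~\ref{L:cocycle} applies to
$\rD(z)$. After subtracting an element of $K_n$ from $z$, we have
\begin{equation}\label{E:normal}
\rD(z)=\sum_\ell a_\ell\,C_{n/\deg\ell}[\ell]\,.
\end{equation}

Fix $\ell$ in this sum, and write $d=n/\deg\ell=p^k$ and $e=p^{k-1}$. Let $f$ extract
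the coefficient of $P_\ell^{e}$ in the Lyndon basis of $H_{n/p}=K_{n/p}$, and let it
vanish in all other degrees. Then
\begin{equation}\label{E:detect}
f^{*p}(z)=(f^{*(p-1)}\otimes f)\rD(z)
=a_\ell\cdot\frac1p\binom de\cdot\frac{(d-e)!}{(e!)^{p-1}}
=a_\ell\cdot\frac{d!}{p\,(e!)^p}\,.
\end{equation}
The exponent of $p$ in $d!/(e!)^p$ is
$\frac{p^k-1}{p-1}-p\,\frac{p^{k-1}-1}{p-1}=1$, so the integer multiplying $a_\ell$ is
prime to $p$. By (c), $a_\ell=pa'_\ell$ for some $a'_\ell\in\kk$. Therefore
$a_\ell C_d[\ell]=\rD(a'_\ell P_\ell^d)$, and subtracting all the elements
$a'_\ell P_\ell^d$ from $z$ makes it primitive.
\end{proof}

When $\QQ\subseteq\kk$, condition (c) is vacuous and we recover the result
of~\cite{ABT,AT}. The exact range of that result is the following.

\begin{cor}\label{C:range}
Let $X$ be a set whose elements have positive degrees. Call a prime $p$ \emph{bad} if
$\deg z=p^k\deg\ell$ for some $z\in X$, some Lyndon word $\ell$ in $X$, and some
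$k\geq1$. All cocommutative Hopf structures on the graded algebra
$\kk\langle X\rangle$ are isomorphic if and only if every bad prime is invertible in
$\kk$.
\end{cor}

\begin{proof}
The proof that (c) implies (a) uses (c) only at bad primes, and (c) holds at every
invertible prime. Conversely, let $p,z,\ell,k$ be as in the statement. Declare
$\rD(z)=C_{p^k}[\ell]$ and make the other generators primitive. As $\ell$ does not
involve $z$, equations~\eqref{E:cocycle} show that this is a cocommutative Hopf
structure. By~\eqref{E:detect}, it satisfies (c) only if $p$ is invertible.
\end{proof}

The algebra $\HHO$ has free generators in all positive degrees, so every prime is bad
for it. Hence Theorem~\ref{T:main} cannot be deduced from freeness,
cocommutativity, and dimensions alone, unless $\QQ\subseteq\kk$.

\begin{rem}
Over a field of characteristic $p$, and in finite type, the equivalence of (b) and (c)
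is due to Milnor and Moore~\cite[Section 4]{MM}. For a perfect field,
Theorem~\ref{T:criterion} is also the case of zero Verschiebung in Kuhn's
classification~\cite{Ku}. What is added here is the passage to $\ZZ$ and to arbitrary
rings, including those with torsion. In particular, a cocommutative Hopf algebra over
$\ZZ$ that is free as an algebra is a tensor Hopf algebra as soon as all its
reductions modulo primes are.
\end{rem}

\section{The Hopf algebra of permutations}\label{S:perm}

In this section we identify the structure that the dendriform product of $\SSym$
induces on $\gr(\SSym)^*$.

The Hopf algebra $\SSym$ of~\cite{MR} has a basis $F_w$ indexed by permutations, which
we write as words. The degree is the number of letters. The product $F_u\cdot F_v$ is
the sum of the $F_w$ over all shuffles $w$ of $u$ with the word obtained from $v$ by
adding $\deg u$ to each letter. The coproduct cuts a word into two pieces in all ways
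and standardizes them. For $v$ non-empty, let $F_u\succ F_v$ be the sum over those
shuffles whose last letter comes from $v$. This is one of the two dendriform
operations of Loday and Ronco~\cite{LR}; the other is its complement in the product.

Let $u\iten v$ be the word $u$, with $\deg v$ added to each letter, followed by $v$.
A non-empty permutation is \emph{irreducible} if it is not of this form with $u$ and
$v$ non-empty. Every permutation factors uniquely as $w_1\iten\cdots\iten w_k$ with
the $w_i$ irreducible, and $k$ is its \emph{length}. M\"obius inversion on the weak
order turns the basis $F_w$ into a basis $M_w$ for which~\cite[Theorem 3.1]{ASa}
\begin{equation}\label{E:M}
\Delta(M_w)=\sum_{w=u\iten v}M_u\otimes M_v\,.
\end{equation}
The change of basis is unitriangular over $\ZZ$, so all of this is valid over $\kk$.

Let $\Delta_r$ be the iterated coproduct with $r$ factors, followed by the projection
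onto $(\SSym_+)^{\otimes r}$. The coradical filtration is
$\calC^k:=\ker\Delta_{k+1}$. By~\eqref{E:M}, $\calC^k$ is spanned by the $M_w$ of
length at most $k$, and for $w$ of length $k\geq 1$,
\begin{equation}\label{E:top}
\Delta_k(M_w)=M_{w_1}\otimes\cdots\otimes M_{w_k}\,.
\end{equation}
The classes of the $M_w$ form a basis of $\gr(\SSym)=\bigoplus_k\calC^k/\calC^{k-1}$.
Let $M_w^*$ be the dual basis of $\gr(\SSym)^*$, the dual being taken degree by
degree. Let $V$ be the span of the $M_w^*$ with $w$ irreducible.

Apart from the assertions about $\succ$, the following is contained
in~\cite{AS} when $\kk$ is a field.

\begin{prop}\label{P:gr}
The product and the operation $\succ$ respect the coradical filtration. The Hopf
algebra $\gr(\SSym)^*$ is $T(V)$, with $M_u^*M_v^*=M^*_{u\iten v}$, and the transpose
of $\succ$ is its standard half-coproduct.
\end{prop}

\begin{proof}
Cutting a shuffle of two words into $r$ non-empty pieces amounts to cutting each word
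into $r$ possibly empty pieces and shuffling corresponding pieces, no two
corresponding pieces being both empty. The last letter lies in the last piece. Hence
$\Delta_r(a\succ b)$ is the projection onto $(\SSym_+)^{\otimes r}$ of
\[\sum a_{(1)}b_{(1)}\otimes\cdots\otimes a_{(r-1)}b_{(r-1)}\otimes
(a_{(r)}\succ b_{(r)})\,,\]
with the convention $a\succ1=0$.

Take $a=M_u$ and $b=M_v$, of lengths $j\geq0$ and $k\geq1$, and expand
by~\eqref{E:M}. In each term, at most $j$ of the $a_{(i)}$ and at most $k$ of the
$b_{(i)}$ differ from $1$. No term survives when $r>j+k$, so
$M_u\succ M_v\in\calC^{j+k}$. When $r=j+k$, each position of a surviving term holds
exactly one irreducible factor of $u$ or of $v$, and the last position holds $v_k$.
By~\eqref{E:top}, in $\gr(\SSym)$ we have
\[M_u\succ M_v=\sum M_{w_1\iten\cdots\iten w_{j+k}}\,,\]
summed over the shuffles of $(u_1,\dots,u_j)$ and $(v_1,\dots,v_k)$ whose last entry
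comes from the second sequence. The same argument computes $M_u\cdot M_v$ as the sum
over all shuffles. Transposing these two formulas and~\eqref{E:M} gives the result.
\end{proof}

\section{The Hopf algebra of heap-ordered trees}\label{S:heap}

We construct the isomorphism $\gr(\SSym)^*\cong\HHO$ over $\kk$. Our conventions for
trees are those of~\cite{AS}.

A \emph{heap-ordered tree} of degree $n$ is a tree on the nodes $0,1,\dots,n$, rooted
at $0$, in which every other node is larger than its parent. The children of a node
are drawn in decreasing order from left to right. A \emph{branch} consists of the
root, one of its children, and all descendants of that child. A tree with exactly one
branch is \emph{planted}. We number the branches of a tree $x$ from left to right as
$x_1,\dots,x_k$, so that the node $1$ lies in $x_k$. For $S\subseteq[k]$, let $x_S$ be
the union of the branches indexed by $S$, with its labels standardized.

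Given a second tree $y$ and a function $f$ from $[k]$ to the set $\Nod(y)$ of its
nodes, form $x\,\#_f\,y$ by adding $\deg y$ to the non-zero labels of $x$ and
identifying the root of each $x_i$ with $f(i)$. When $f$ is constantly $0$, the result
is denoted $x\iten y$. The Hopf algebra $\HHO$ is the free $\kk$-module on
heap-ordered trees, with
\begin{equation}\label{E:GL}
x\cdot y=\sum_{f:[k]\to\Nod(y)}x\,\#_f\,y\,,\qquad
\Delta(x)=\sum_{S\subseteq[k]}x_S\otimes x_{[k]\setminus S}\,.
\end{equation}
The bialgebra axioms~\cite{GL89} are identities among integers, so they hold over $\kk$.

For a permutation $w$, let $\phi(w)$ be the tree in which the parent of a letter is the
nearest smaller letter to its left in $w$, or $0$ if there is none. Then $\phi$ is a
degree-preserving bijection with $\phi(u\iten v)=\phi(u)\iten\phi(v)$
\cite[Section 3]{AS}. It matches irreducible permutations with \emph{irreducible}
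trees, those of positive degree with no non-trivial factorization under $\iten$.

\begin{lem}\label{L:delta}
The following is a half-coproduct on $\HHO$:
\begin{equation}\label{E:delta}
\delta(x):=\sum_{S\subseteq[k-1]}x_S\otimes x_{[k]\setminus S}\,.
\end{equation}
\end{lem}

\begin{proof}
Condition (i) of Definition~\ref{D:half} holds because $k$ lies in exactly one of $S$
and its complement. Both sides of (ii) are the sum of
$x_{S_1}\otimes x_{S_2}\otimes x_{S_3}$ over the decompositions
$[k]=S_1\sqcup S_2\sqcup S_3$ with $k\in S_3$.

A term of $\Delta(x\cdot y)$ is indexed by a function $f$ and a coloring of the
branches of $x\,\#_f\,y$ with the colors \emph{left} and \emph{right}. These branches
are the branches of $y$, enlarged by grafting, and the branches of $x$ that were sent
to the root. So the same data may be given as a coloring of the branches of $x$ and of
$y$, together with a function sending each branch of $x$ either to the root of $y$ or to a
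non-root node of its own color. Such data index the terms of $\Delta(x)\Delta(y)$.
Corresponding terms are equal, since standardization keeps the labels from $y$ below
those from $x$. If $y$ has positive degree, the node $1$ of $x\,\#_f\,y$ is the node
$1$ of $y$. Keeping only the terms in which this node is colored \emph{right} gives
(iii).
\end{proof}

Since $\apode=\sum_{r\geq0}(-1)^r(\id-\epsilon)^{*r}$, the projection of
Proposition~\ref{P:half} is
\begin{equation}\label{E:D}
D(x)=\sum_{\substack{S_1\sqcup\cdots\sqcup S_r=[k]\\ S_i\neq\emptyset,\ k\in S_r}}
(-1)^{r-1}\,x_{S_1}\cdots x_{S_r}\,.
\end{equation}

The irreducible trees generate $\HHO$ freely~\cite[Theorem 6.3]{GL89}. To invert our
isomorphism we need to express any tree in terms of them, modulo products. Let $E(x)$
be the set of edges of $x$ that do not meet the root. A tree of degree $n$ is
determined by $E(x)$, and every subset of $E(x)$ arises from a tree of degree $n$. For
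trees of the same degree, write $x\leq y$ if $E(x)\subseteq E(y)$. The intervals of
this order are Boolean. A tree $x$ of degree $n\geq1$ is irreducible exactly when, for
each $m\in[n-1]$, some edge in $E(x)$ joins a node $\leq m$ to a node $>m$. So the
irreducible trees form an upper set. Define
\begin{equation}\label{E:c}
c(x,z):=\sum_{\substack{x\leq y\leq z\\ y\text{ irreducible}}}(-1)^{|E(y)|-|E(x)|}\,.
\end{equation}

\begin{lem}\label{L:indec}
The irreducible trees form a basis of $(\HHO)_+$ modulo $(\HHO)_+^2$. In this
quotient, every tree $x$ of positive degree equals $\sum_z c(x,z)\,z$, where $z$ runs
over the irreducible trees.
\end{lem}

\begin{proof}
The elements $\widehat x:=\sum_{y\geq x}y$ form a basis of $\HHO$. We claim that
\[\widehat x\cdot\widehat y=\widehat{x\iten y}\,.\]
Let $m=\deg y$. For a tree $z$ of degree $\deg x+m$, let $z^-$ be its subtree on
$0,\dots,m$. Let $z^+$ be obtained by contracting $z^-$ to the root and subtracting $m$
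from the remaining labels. If $\deg y'=m$, then $x'\cdot y'$ is the sum, without
multiplicities, of the trees $z$ with $z^+=x'$ and $z^-=y'$. The claim follows, because
$z\geq x\iten y$ if and only if $z^+\geq x$ and $z^-\geq y$.

Consequently $(\HHO)_+^2$ is spanned by the $\widehat y$ with $y$ reducible of positive
degree. The $\widehat y$ with $y$ irreducible span a complement. This complement is also the
span of the irreducible trees, as these form an upper set. Finally,
$x=\sum_{y\geq x}(-1)^{|E(y)|-|E(x)|}\,\widehat y$ by M\"obius inversion. Discarding the
reducible $y$ and expanding the other $\widehat y$ gives the formula.
\end{proof}

For a tree $x$ of positive degree, set
\[\kappa(x):=\sum_{w\text{ irreducible}}c\bigl(x,\phi(w)\bigr)\,M_w^*\ \in V\,.\]

\begin{thm}\label{T:main}
Let $\kk$ be any commutative ring. There is a unique isomorphism of graded Hopf
algebras
\[\Phi:\gr(\SSym)^*\longrightarrow\HHO\]
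which carries the transpose of $\succ$ to $\delta$ and satisfies
$\Phi(M_w^*)\equiv\phi(w)$ modulo $(\HHO)_+^2$ for all irreducible $w$. For such $w$,
\begin{equation}\label{E:Phi}
\Phi(M_w^*)=D\bigl(\phi(w)\bigr)\,,
\end{equation}
with $D$ as in~\eqref{E:D}. On a tree $x$ with $k$ branches, the inverse is
\begin{equation}\label{E:inverse}
\Phi^{-1}(x)=\sum\kappa(x_{B_1})\cdots\kappa(x_{B_r})\,,
\end{equation}
summed over the set partitions $\{B_1,\dots,B_r\}$ of $[k]$, with the blocks numbered
so that $\max B_1<\cdots<\max B_r$.
\end{thm}

\begin{proof}
Let $W=W(\HHO)$. By Lemma~\ref{L:delta} and Proposition~\ref{P:half}, $D$ induces an
isomorphism from $(\HHO)_+/(\HHO)_+^2$ to $W$, and $\HHO=T(W)$ as a Hopf algebra with
half-coproduct. By Lemma~\ref{L:indec}, formula~\eqref{E:Phi} defines an isomorphism
of graded modules $V\to W$. It extends to an isomorphism $\Phi:T(V)\to T(W)$, which has
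the required properties by Proposition~\ref{P:gr}.

Any isomorphism that preserves half-coproducts maps $V$ into $W$, and $D(\phi(w))$ is
the only element of $W$ congruent to $\phi(w)$. This proves uniqueness.

Equation~\eqref{E:recover} reads
\[x=\sum_{k\in B\subseteq[k]}x_{[k]\setminus B}\cdot D(x_B)\,.\]
By induction on $k$ we obtain $x=\sum D(x_{B_1})\cdots D(x_{B_r})$, summed as
in~\eqref{E:inverse}. Since $D$ vanishes on $(\HHO)_+^2$, Lemma~\ref{L:indec} gives
$D(y)=\Phi(\kappa(y))$ for every tree $y$ of positive degree, and~\eqref{E:inverse}
follows.
\end{proof}

\begin{exa}\label{Ex:three}
Write $\langle w\rangle$ for $\phi(w)$. The irreducible permutations of degree $3$ are
$123$, $132$, and $213$. The first two give planted trees, which $D$ fixes. For the
third,
\[\Phi(M^*_{213})=\langle213\rangle-\langle1\rangle\cdot\langle12\rangle
=\langle213\rangle-\langle312\rangle-\langle132\rangle-\langle123\rangle\,.\]
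The isomorphism of~\cite{AS} sends the same element to
\[\langle213\rangle-\tfrac12\bigl(\langle312\rangle+\langle231\rangle
+\langle132\rangle\bigr)-\langle123\rangle\,.\]
In the other direction, $\kappa\langle21\rangle=-M^*_{12}$ and
$\kappa\langle321\rangle=M^*_{123}-M^*_{213}$, so that
\[\Phi^{-1}\langle321\rangle=M^*_{123}-M^*_{213}-2M^*_{312}-M^*_{231}+M^*_{321}\,.\]
No isomorphism $\gr(\SSym)^*\to\HHO$ over $\ZZ$ has only non-negative coefficients in
these bases. Indeed, a non-negative combination of trees is primitive only if all its
trees are planted, and in degree $3$ there are three generators but two planted trees.
\end{exa}

We next compare $\Phi$ with the case of ordered trees. The Hopf algebra $\HO$ is the
quotient of $\HHO$ obtained by erasing the labels and keeping the drawing in the plane.
Let $U:\HHO\to\HO$ be the quotient map. Over any field, \cite[Theorem 2.5]{AS} gives an
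isomorphism $\Psi$ from the tensor Hopf algebra $\gr(\YSym)^*$ to $\HO$, which sends
the generators to the planted trees.

\begin{cor}
Over any field, $\Psi^{-1}U\Phi:\gr(\SSym)^*\to\gr(\YSym)^*$ preserves the length of
tensors as well as the degree.
\end{cor}

\begin{proof}
Formula~\eqref{E:delta} descends along $U$ to a half-coproduct on $\HO$. Planted trees
lie in $W(\HO)$, so $\Psi$ preserves half-coproducts. Hence so does
$\Psi^{-1}U\Phi$. It therefore maps $V$ into $W(\gr(\YSym)^*)$, the span of the
generators.
\end{proof}

This fails for the Eulerian isomorphism. In Example~\ref{Ex:three}, the trees with two
branches cancel under $U$ in $\Phi(M^*_{213})$, but not in the expression
from~\cite{AS}.

The Hopf algebra of Hivert, Novelli, and Thibon~\cite[Section 3]{HNT} also has the
permutations as a basis. The product of $u$ and $v$ is the word $u$ followed by the
word $v$ shifted by $\deg u$. The coproduct divides the cycles into two sets in all ways
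and standardizes. Their isomorphism with $\HHO$ was obtained in characteristic $0$.

\begin{cor}
The Hopf algebra of Hivert, Novelli, and Thibon is isomorphic to $\HHO$ over every
commutative ring.
\end{cor}

\begin{proof}
Keep the terms of the coproduct in which the cycle of the largest letter goes to the
right. Conditions (i) and (ii) hold as in Lemma~\ref{L:delta}, and (iii) holds because
the largest letter of a product comes from its second factor. By
Proposition~\ref{P:half}, we have a tensor Hopf algebra with one generator for each
non-empty permutation that is not a non-trivial product. Reversing words matches these
with the irreducible permutations, and Theorem~\ref{T:main} applies.
\end{proof}

\section{The Hopf algebra of rooted trees}\label{S:rooted}

We show that the third Grossman--Larson algebra does depend on the characteristic.

The Hopf algebra $A:=\HR$ has as a basis the isomorphism classes of rooted trees, with
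no labels and no order. Its operations are given by~\eqref{E:GL}, and the degree is the
number of edges. The operation $\iten$ is now commutative, and $(A,\iten)$ is the
polynomial algebra on the planted trees. For $t$ planted,
\begin{equation}\label{E:derivation}
t\cdot y=t\iten y+t\triangleright y\,,
\end{equation}
where $t\triangleright y$ is the sum of the graftings of $t$ at the non-root nodes of
$y$. The map $y\mapsto t\triangleright y$ is a derivation of $(A,\iten)$ that preserves
the number of branches. By induction on that number, the planted trees generate $A$
under the product $\cdot$ as well. Modules and $\Tor$ below refer to this product.

Assume that $\kk$ is a field of characteristic $p>0$. Let $y^{\iten p}$ denote the
$p$th power under $\iten$, and let $Z$ be the span of the $y^{\iten p}$ for all trees
$y$. Call a tree \emph{reduced} if no branch occurs in it $p$ or more times.

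\begin{lem}\label{L:Z}
We have $x\cdot z=x\iten z$ for $x\in A$ and $z\in Z$. Hence $Z$ is a commutative
subalgebra of $A$, polynomial on the $t^{\iten p}$ with $t$ planted, and $A$ is a free
right $Z$-module on the reduced trees.
\end{lem}

\begin{proof}
Derivations vanish on $p$th powers. By~\eqref{E:derivation}, the map
$y\mapsto y\iten z$ therefore commutes with left multiplication by planted trees, and
so with left multiplication by any $x$. Evaluating at $y=1$ gives the formula. The rest
is then a statement about polynomial algebras.
\end{proof}

The left ideal $AZ_+\cong A\otimes_ZZ_+$ is spanned by the trees that are not reduced.
By~\eqref{E:derivation}, the trees with at least $j$ branches span a left ideal. These
ideals induce a filtration of $A/AZ_+$, whose successive quotients we call
$N_0=\kk,N_1,N_2,\dots$. The module $N_j$ has as a basis the reduced trees with $j$
branches, and a planted tree $t$ acts on it by $y\mapsto t\triangleright y$.

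\begin{lem}\label{L:embed}
For $j\geq1$, the graded $A$-module $N_j$ embeds in a free graded $A$-module
concentrated in positive degrees.
\end{lem}

\begin{proof}
Let $B(y)$ be the planted tree obtained by attaching a new root below the root of $y$.
Then $t\triangleright B(y)=B(t\cdot y)$, so $N_1$ is free on one generator of degree
$1$. Over a Hopf algebra, the tensor product of any module with a free module is free.
Thus $N_{j-1}\otimes N_1$ is free, and it is concentrated in positive degrees.

Consider the differential of polynomials,
\[d:N_j\to N_{j-1}\otimes N_1\,,\qquad
d(y)=\sum_{t\text{ planted}}\frac{\partial y}{\partial t}\otimes t\,.\]
It is well defined, since partial derivatives preserve the ideal generated by the
$t^{\iten p}$. It commutes with every derivation induced by a linear map of the
variables. As the planted trees are primitive and generate $A$, the map $d$ is
$A$-linear. It is injective, because a non-constant polynomial with all exponents less
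than $p$ has a non-zero partial derivative, again with all exponents less than $p$.
\end{proof}

For a graded connected algebra $A$ over a field, the dimension of
$\Tor_2^A(\kk,\kk)_n$ is the number of relations of degree $n$ in a minimal homogeneous
presentation~\cite[Chapter 1]{PP}. In particular, $A$ is free if and only if
$\Tor_2^A(\kk,\kk)=0$.

\begin{thm}\label{T:rooted}
Over a field of characteristic $p>0$, a minimal homogeneous presentation of the algebra
$\HR$ has no relations of degree less than $3p$, and exactly one of degree $3p$.
\end{thm}

\begin{proof}
Write $T_i(M)=\Tor_i^A(\kk,M)$. Fix $n$, and suppose that $T_2(\kk)_m=0$ for all
$m<n$. We claim that
\begin{equation}\label{E:tor}
T_2(\kk)_n\cong\Tor_2^Z(\kk,\kk)_n\,.
\end{equation}

First, $T_2(M)_n=0$ for every graded module $M$ concentrated in positive degrees.
Indeed, the submodule $M_{>n}$ contributes nothing in degree $n$, and $M/M_{>n}$ has a
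finite filtration whose quotients are trivial modules placed in degrees $1,\dots,n$.

Apply this to the cokernel of the embedding in Lemma~\ref{L:embed}. The long exact
sequence gives $T_1(N_j)_n=0$ for $j\geq1$. The module $N:=A_+/AZ_+$ is filtered with
quotients $N_1,N_2,\dots$, and the trees with more than $n$ branches have degree
greater than $n$. Hence $T_1(N)_n=0$. We also have $T_2(N)_n=0$, so the inclusion
$AZ_+\subseteq A_+$ induces an isomorphism on $T_1$ in degree $n$. Since $A$ is free as
a right $Z$-module,
\[T_2(\kk)_n\cong T_1(A_+)_n\cong T_1(A\otimes_ZZ_+)_n
\cong\Tor_1^Z(\kk,Z_+)_n\cong\Tor_2^Z(\kk,\kk)_n\,.\]
This is~\eqref{E:tor}.

By Lemma~\ref{L:Z}, $\Tor_2^Z(\kk,\kk)$ is the exterior square of the span of the
$t^{\iten p}$ with $t$ planted. There is one planted tree of degree $1$ and one of
degree $2$. So this exterior square vanishes below degree $3p$ and has dimension one in
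degree $3p$. The theorem follows from~\eqref{E:tor}, by induction on $n\leq3p$.
\end{proof}

The isomorphism~\eqref{E:tor} is induced by the inclusion of $Z$. Thus the first
relation says that two trees commute: the one whose $p$ branches are single edges, and
the one whose $p$ branches are paths with two edges.

\begin{cor}\label{C:rooted}
Over a commutative ring $\kk$, the Hopf algebra $\HR$ is a tensor Hopf algebra if and
only if $\QQ\subseteq\kk$.
\end{cor}

\begin{proof}
If a prime $p$ is not invertible, then $\kk$ has a residue field of characteristic $p$.
A tensor algebra would become a free algebra over that field, contrary to
Theorem~\ref{T:rooted}. Over $\QQ$, the algebra $\HR$ is free~\cite{Fo}. This also
follows from the proof above, taking $Z=\QQ$ and regarding all trees as reduced. Now apply
Theorem~\ref{T:criterion} and extend scalars.
\end{proof}

\begin{rem}
Under $\triangleright$, the span $L$ of the planted trees is the pre-Lie algebra of
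rooted trees of Chapoton and Livernet~\cite{CL}. By~\eqref{E:derivation} and the
Poincar\'e--Birkhoff--Witt theorem, $\HR$ is the enveloping algebra of the Lie algebra
$L$. So $L$ is not a free Lie algebra in any positive characteristic, in contrast with
the theorems of Foissy~\cite{Fo} and Chapoton~\cite{Ch10} in characteristic $0$.
\end{rem}

\end{document}
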